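# The free fourth moment theorem from a three-term recurrence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Kemp, Nourdin, Peccati and Speicher that, in a fixed Wigner chaos, the fourth moment controls convergence to the semicircular law. One application of the product formula shows that the Wigner integrals of the tensor powers of a kernel satisfy the Chebyshev recurrence, up to a remainder whose squared norm is exactly the fourth free cumulant. Summing a geometric series then gives the Stieltjes transform. No partitions, moment expansions or Malliavin calculus are needed. The same recurrence yields a distance estimate with the optimal exponent, for all mirror symmetric kernels and with a constant independent of the order of the chaos.

## 1. Introduction and background

Let $W$ be a Brownian motion, and write $I_n^W(f)$ for the multiple Wiener–Itô integral of a real symmetric kernel $f\in L^2(\mathbb R_+^n)$. For such random variables, asymptotic normality can be read from a single moment [10].

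**Theorem 1.1** (Nualart, Peccati). *Fix $n\ge2$. A sequence of integrals $I_n^W(f_k)$ of variance one converges in law to $N(0,1)$ if and only if its fourth moments converge to $3$.*

In free probability, $W$ is replaced by a free Brownian motion $(S_t)_{t\ge0}$, and $I_n^W$ by the Wigner integral $I_n$. The expectation becomes a trace $\varphi$, and the normal law becomes the standard semicircular law $\frac1{2\pi}\sqrt{4-x^2}\,dx$ on $[-2,2]$, which is the law of $S_1$ and has fourth moment $2$. (Definitions are given in Sections 1.1 and 1.2.) Our subject is the free counterpart of Theorem 1.1, the main result of [8], where it is Theorem 1.3.

**Theorem 1.2** (Kemp, Nourdin, Peccati, Speicher). *Fix $n\ge2$. For $k\in\mathbb N$, let $f_k\in L^2(\mathbb R_+^n)$ be a complex-valued mirror symmetric kernel of norm one, and put $F_k=I_n(f_k)$. Then, as $k\to\infty$, these two conditions are equivalent:*

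1. *$\varphi(F_k^4)\to2$;*
2. *$F_k$ converges in law to the standard semicircular distribution.*

The substance of the theorem is (1)$\Rightarrow$(2). The proof in [8] writes each moment as a sum over noncrossing pairings, decomposes the pairings into connected components and then into contractions, and counts those that survive in the limit. The simplest proof known to us is Nourdin's [9, Section 3]. It iterates the product formula to expand each moment into iterated contractions and splits their index set into two classes. It then evaluates and counts the terms of the first class and estimates those of the second. Cébron [4] gave a third, quantitative proof, through free Malliavin calculus, a free Stein kernel and a transport inequality. Extensions to sums of two chaoses appear in [5, 7].

We use the product formula once, without iterating it, and there is nothing to count. If $F=I_n(f)$ with $f$ mirror symmetric of norm one, the integrals $E_m=I_{mn}(f^{\otimes m})$ are orthonormal, and
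$$
FE_m=E_{m+1}+E_{m-1}+R_m,\qquad \|R_m\|_2^2=\varphi(F^4)-2\qquad(m\ge1).
$$
Without $R_m$, this is the recurrence of the Chebyshev polynomials, the orthonormal polynomials of the semicircular law. Multiplying by $w^{m+1}$ and summing over $m$ gives the following estimate, from which (1)$\Rightarrow$(2) is immediate.

**Theorem 1.3.** *Let $n\ge1$, let $f\in L^2(\mathbb R_+^n)$ be mirror symmetric of norm one, and put $F=I_n(f)$. For $\operatorname{Im}z>0$, let $w$ be the solution of $w+w^{-1}=z$ with $|w|<1$. Then the Stieltjes transforms of $F$ and $S_1$ satisfy*
$$
|G_F(z)-G_{S_1}(z)|\le\frac{|w|^2}{(1-|w|)\operatorname{Im}z}\,\sqrt{\varphi(F^4)-2}.\tag{1.1}
$$

There is exactly one such $w$: the two solutions have product $1$, and neither lies on the unit circle because $z$ is not real.

**Remark 1.4.** The constant in (1.1) does not involve $n$. So (1) implies weak convergence to the semicircular law even when the order $n=n_k$ varies arbitrarily with $k$.

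**Remark 1.5.** Several ingredients are borrowed. The case $m=1$ of the recurrence is the fourth moment computation in [8, proof of Theorem 1.6]. The observation that a contraction of $f$ with $f^{\otimes m}$ touches only one factor is used by Nourdin [9, Section 3] to estimate individual terms of his expansion. The realization of the semicircular law by a shift plus its adjoint is classical (see [11]), as is the generating function of the Chebyshev polynomials. The easy implication (2)$\Rightarrow$(1) is proved as in [8]. What we have not found in the literature is the recurrence with its exact remainder norm, and its use in place of a moment expansion.

The recurrence also improves the known estimates in the distance $d_{\mathcal C_2}$ of [8] (see Definition 3.1).

**Theorem 1.6.** *For $F$ as in Theorem 1.3,*
$$
d_{\mathcal C_2}(F,S_1)\le\frac{1}{2\sqrt2}\sqrt{\varphi(F^4)-2}.\tag{1.2}
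$$

A bound of this form was proved in [8, Corollary 1.12] for $n=2$, with constant $\frac12\sqrt{3/2}$, and higher orders were left open. Bourguin and Campese [3] treated fully symmetric kernels of any order, with a constant that grows with $n$. For general mirror symmetric kernels, Cébron [4] bounded the Wasserstein distance $W_2$ by $n^{3/4}(\varphi(F^4)-2)^{1/4}$. His distance is stronger than $d_{\mathcal C_2}$, while (1.2) has the better exponent and a universal constant.

Sections 1.1 and 1.2 fix notation and state the standard facts we use. Section 2 contains the whole proof of Theorems 1.2 and 1.3. Section 3, on which that proof does not depend, establishes Theorem 1.6. For completeness, the Appendix derives the basic properties of the Wigner integral, including the product formula.

### 1.1. Free probability

Let $\mathscr A$ be a von Neumann algebra with a faithful normal tracial state $\varphi$. Let $L^2(\varphi)$ be its completion for the inner product $\langle X,Y\rangle=\varphi(Y^*X)$, with norm $\|\cdot\|_2$. The trace $\varphi(X)=\langle X,1\rangle$ and left multiplication by $A\in\mathscr A$ extend continuously to $L^2(\varphi)$, and
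$$
|\varphi(AX)|\le\|AX\|_2\le\|A\|\,\|X\|_2.\tag{1.3}
$$

The *law* $\mu_F$ of a self-adjoint $F\in\mathscr A$ is its spectral measure in the state $\varphi$. It is supported in $[-\|F\|,\|F\|]$. Convergence in law means weak convergence of these measures. The *Stieltjes transform* of $F$ is
$$
G_F(z)=\varphi\big((z-F)^{-1}\big)=\int\frac{\mu_F(dx)}{z-x},\qquad \operatorname{Im}z>0.
$$
By the spectral theorem, $\|(z-F)^{-1}\|\le1/\operatorname{Im}z$. We use the continuity theorem [1, Theorem 2.4.4]: if $\mu_k$ and $\mu$ are probability measures on $\mathbb R$, and the Stieltjes transform of $\mu_k$ converges to that of $\mu$ at each point of the upper half-plane, then $\mu_k\to\mu$ weakly.

### 1.2. The Wigner integral

A *free Brownian motion* is a family $(S_t)_{t\ge0}$ of self-adjoint elements of $\mathscr A$, with $S_0=0$ and freely independent increments, such that $S_t-S_s$ is centered semicircular of variance $t-s$ for $s<t$. For pairwise disjoint intervals $[a_j,b_j)$ one sets
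$$
I_n\big(\mathbf 1_{[a_1,b_1)}\otimes\cdots\otimes\mathbf 1_{[a_n,b_n)}\big)=(S_{b_1}-S_{a_1})\cdots(S_{b_n}-S_{a_n}).\tag{1.4}
$$
These kernels span a dense subspace of $L^2(\mathbb R_+^n)$, and the *Wigner integral* $I_n$ is the continuous linear extension of (1.4). We put $L^2(\mathbb R_+^0)=\mathbb C$ and $I_0(c)=c1$. The norm of a kernel is always its $L^2$ norm.

**Definition 1.7.** Let $f\in L^2(\mathbb R_+^n)$ and $g\in L^2(\mathbb R_+^m)$. Put $f^*(t_1,\dots,t_n)=\overline{f(t_n,\dots,t_1)}$, and call $f$ *mirror symmetric* when $f^*=f$. For $0\le p\le\min(n,m)$, the *$p$th contraction* is
$$
(f\overset{p}{\frown}g)(x,y)=\int_{\mathbb R_+^p}f(x,s_1,\dots,s_p)\,g(s_p,\dots,s_1,y)\,ds_1\cdots ds_p,
$$
where $x\in\mathbb R_+^{n-p}$ and $y\in\mathbb R_+^{m-p}$. In particular, $f\overset{0}{\frown}g=f\otimes g$.

The following facts are from [2, Section 5.3].

**Proposition 1.8** (Biane, Speicher). *Let $f\in L^2(\mathbb R_+^n)$ and $g\in L^2(\mathbb R_+^m)$.*

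(a) *$\|I_n(f)\|_2=\|f\|$, and integrals of different orders are orthogonal.*

(b) *$I_n(f)\in\mathscr A$, with $I_n(f)^*=I_n(f^*)$ and $\|I_n(f)\|\le(n+1)\|f\|$.*

(c) *$I_n(f)I_m(g)=\sum_{p=0}^{\min(n,m)}I_{n+m-2p}(f\overset{p}{\frown}g)$.*

## 2. The central limit theorem

Fix $n\ge1$ and a mirror symmetric $f\in L^2(\mathbb R_+^n)$ of norm one. Set
$$
F=I_n(f),\qquad E_{-1}=0,\qquad E_0=1,\qquad E_m=I_{mn}(f^{\otimes m})\quad(m\ge1).
$$
By Proposition 1.8, $F=E_1$ is self-adjoint and $(E_m)_{m\ge0}$ is orthonormal in $L^2(\varphi)$.

**Lemma 2.1.** *For $m\ge0$,*
$$
FE_m=E_{m+1}+E_{m-1}+R_m,\tag{2.1}
$$
*where $R_0=0$ and $\|R_m\|_2^2=\varphi(F^4)-2$ for every $m\ge1$.*

*Proof.* The case $m=0$ says that $F=E_1$. Let $m\ge1$ and $0\le p\le n$. The contraction $f\overset{p}{\frown}f^{\otimes m}$ integrates only the first $p$ variables of $f^{\otimes m}$, and these all belong to its first factor. Hence
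$$
f\overset{p}{\frown}f^{\otimes m}=(f\overset{p}{\frown}f)\otimes f^{\otimes(m-1)}.
$$
Apply the product formula to $FE_m$. The term $p=0$ is $E_{m+1}$. The term $p=n$ is $E_{m-1}$, because mirror symmetry gives $f\overset{n}{\frown}f=\|f\|^2=1$. What remains is
$$
R_m=\sum_{p=1}^{n-1}I_{(m+1)n-2p}\big((f\overset{p}{\frown}f)\otimes f^{\otimes(m-1)}\big).\tag{2.2}
$$
These integrals have different orders and $\|f\|=1$, so
$$
\|R_m\|_2^2=\sum_{p=1}^{n-1}\|f\overset{p}{\frown}f\|^2,
$$
which does not depend on $m$. To evaluate it, take $m=1$. The three terms in $F^2=E_2+E_0+R_1$ involve different orders, so $\varphi(F^4)=\|F^2\|_2^2=2+\|R_1\|_2^2$. $\square$

From now on, write $\delta=\sqrt{\varphi(F^4)-2}$.

*Proof of Theorem 1.3.* Since $|w|<1$, the series
$$
X=\sum_{m\ge0}w^{m+1}E_m,\qquad Y=\sum_{m\ge1}w^{m+1}R_m
$$
converge in $L^2(\varphi)$, with $\varphi(X)=w$ and $\|Y\|_2\le\delta|w|^2/(1-|w|)$. Multiplying (2.1) by $w^{m+1}$ and summing over $m\ge0$ gives
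$$
FX=(w^{-1}X-1)+wX+Y,\qquad\text{that is,}\qquad(z-F)X=1-Y.
$$
Multiply on the left by $(z-F)^{-1}$ and take the trace. This yields $w=G_F(z)-\varphi\big((z-F)^{-1}Y\big)$, so by (1.3),
$$
|G_F(z)-w|\le\frac{\|Y\|_2}{\operatorname{Im}z}\le\frac{|w|^2}{(1-|w|)\operatorname{Im}z}\,\delta.\tag{2.3}
$$
Applied to $S_1=I_1(\mathbf 1_{[0,1)})$, for which $\delta=0$, inequality (2.3) gives $G_{S_1}(z)=w$. Thus (2.3) is (1.1). $\square$

*Proof of Theorem 1.2.* Assume (1). By Theorem 1.3, $G_{F_k}(z)\to G_{S_1}(z)$ whenever $\operatorname{Im}z>0$. The continuity theorem gives (2).

Assume (2). By Proposition 1.8(b), the laws of $S_1$ and of all the $F_k$ are supported in $[-n-1,n+1]$. On this interval $x^4$ agrees with a bounded continuous function on $\mathbb R$, so $\varphi(F_k^4)\to\varphi(S_1^4)=2$. $\square$

**Remark 2.2.** The last argument applies to every power of $x$. So (1) and (2) are also equivalent to the convergence of all moments of $F_k$ to those of $S_1$, which is the other customary meaning of convergence in law in free probability.

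## 3. A quantitative bound in every order of chaos

We first recall the distance introduced in [8].

**Definition 3.1.** For self-adjoint $A,B\in\mathscr A$,
$$
d_{\mathcal C_2}(A,B)=\sup_h|\varphi(h(A))-\varphi(h(B))|.
$$
The supremum runs over the functions $h(x)=\int e^{itx}\,\nu(dt)$, where $\nu$ is a finite complex measure on $\mathbb R$ with $\int t^2\,|\nu|(dt)\le1$.

Keep the notation of Section 2. Let $\mathcal K\subset L^2(\varphi)$ be the closed span of the $E_m$. Define a bounded self-adjoint operator $J$ on $\mathcal K$ by $JE_m=E_{m+1}+E_{m-1}$ for $m\ge0$. Define $R:\mathcal K\to L^2(\varphi)$ by $RX=FX-JX$, so that $RE_m=R_m$.

**Lemma 3.2.** *We have $R1=0$, the range of $R$ is orthogonal to $1$, and $\|R\|\le\sqrt2\,\delta$.*

*Proof.* The first assertion is $R_0=0$. For $m\ge1$, the orders occurring in (2.2) lie strictly between $(m-1)n$ and $(m+1)n$. Hence $R_m\perp1$, and $R_m\perp R_l$ when $|m-l|\ge2$. For a finite sum $X=\sum c_mE_m$, separating even and odd indices gives
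$$
\|RX\|_2\le\delta\Big(\sum_{m\text{ even}}|c_m|^2\Big)^{1/2}+\delta\Big(\sum_{m\text{ odd}}|c_m|^2\Big)^{1/2}\le\sqrt2\,\delta\,\|X\|_2.
$$
Such sums are dense in $\mathcal K$. $\square$

*Proof of Theorem 1.6.* Fix $t>0$. For $0\le s\le t$, consider the unit vectors $X_s=e^{isJ}1\in\mathcal K$ and $Y_s=e^{-i(t-s)F}\in L^2(\varphi)$, and put $\psi(s)=\langle X_s,Y_s\rangle$. Then $\psi(0)=\varphi(e^{itF})$ and $\psi(t)=\langle e^{itJ}1,1\rangle$. Since $F$ is self-adjoint,
$$
\psi'(s)=i\langle JX_s,Y_s\rangle-i\langle FX_s,Y_s\rangle=-i\langle RX_s,Y_s\rangle.
$$
By Lemma 3.2, the last inner product is unchanged if $X_s$ is replaced by $X_s-1$, or $Y_s$ by $Y_s-1$. The spectral theorem and the inequality $|e^{ix}-1|\le|x|$ give
$$
\|X_s-1\|_2\le s\|J1\|_2=s,\qquad\|Y_s-1\|_2\le(t-s)\|F\|_2=t-s.
$$
Thus $|\psi'(s)|\le\sqrt2\,\delta\min(s,t-s)$. Integrating over $[0,t]$,
$$
\big|\varphi(e^{itF})-\langle e^{itJ}1,1\rangle\big|\le\frac{\delta\,t^2}{2\sqrt2}.\tag{3.1}
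$$
This is trivial for $t=0$ and extends to $t<0$ by complex conjugation.

The matrix of $J$ in the basis $(E_m)_{m\ge0}$ does not depend on $n$ or $f$, so neither does $\langle e^{itJ}1,1\rangle$. Taking $F=S_1$ in (3.1) identifies this number as $\varphi(e^{itS_1})$. For $h$ and $\nu$ as in Definition 3.1, Fubini's theorem now gives
$$
|\varphi(h(F))-\varphi(h(S_1))|\le\int\big|\varphi(e^{itF})-\varphi(e^{itS_1})\big|\,|\nu|(dt)\le\frac{\delta}{2\sqrt2}.\qquad\square
$$

**Remark 3.3.** The exponent $1/2$ in (1.2) cannot be increased, even for $n=2$. Take $f=N^{-1/2}\sum_{j=1}^N\mathbf 1_{[j-1,j)}^{\otimes2}$. Then $f\overset{1}{\frown}f=N^{-1/2}f$, so $R_1=N^{-1/2}F$ and $\delta=N^{-1/2}$. Therefore $\varphi(F^3)=\langle F^2,F\rangle=\delta$, whereas $\varphi(S_1^3)=0$. Both laws are supported in $[-3,3]$. A smooth compactly supported function equal to $x^3$ on that interval is a constant multiple of an admissible test function. Hence $d_{\mathcal C_2}(F,S_1)\ge c\,\delta$, with $c>0$ independent of $N$.

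## Appendix: Proof of Proposition 1.8

This is the standard Fock space argument, and we claim no novelty for it (see [2]; the norm bound goes back to Haagerup [6]).

Let $\mathscr F=\bigoplus_{m\ge0}L^2(\mathbb R_+^m)$, with vacuum vector $\Omega=1\in L^2(\mathbb R_+^0)$. For $f\in L^2(\mathbb R_+^n)$ and $0\le p\le n$, put $T_p(f)g=f\overset{p}{\frown}g$, understood as $0$ when $g$ has fewer than $p$ variables. Cauchy–Schwarz in the contracted variables gives $\|f\overset{p}{\frown}g\|\le\|f\|\,\|g\|$. Since $T_p(f)$ sends distinct summands of $\mathscr F$ to orthogonal subspaces, it follows that $\|T_p(f)\|\le\|f\|$. Thus $T(f)=\sum_{p=0}^nT_p(f)$ satisfies
$$
\|T(f)\|\le(n+1)\|f\|,\qquad T(f)\Omega=f.\tag{A.1}
$$

The operators $S_t=T(\mathbf 1_{[0,t)})$, each the sum of a creation and an annihilation operator, form the usual model of free Brownian motion. On the von Neumann algebra $\mathscr A$ that they generate, $\varphi(A)=\langle A\Omega,\Omega\rangle$ is a faithful normal trace [2, 11]. All free Brownian motions have the same joint moments, so it suffices to work in this model.

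Let $h\in L^2(\mathbb R_+)$ and $f\in L^2(\mathbb R_+^n)$, with $n\ge1$. Definition 1.7 and Fubini's theorem give
$$
\begin{aligned}
T_0(h)T_p(f)&=T_p(h\otimes f)&&(0\le p\le n),\\
T_1(h)T_p(f)&=T_p(h\overset{1}{\frown}f)&&(0\le p\le n-1),\\
T_1(h)T_n(f)&=T_{n+1}(h\otimes f).
\end{aligned}
$$
Adding these identities, we get
$$
T(h)T(f)=T(h\otimes f)+T(h\overset{1}{\frown}f).
$$
If $h\otimes f$ is a tensor product of indicators of pairwise disjoint intervals, the last term vanishes. By induction on $n$, therefore, $T$ agrees with $I_n$ on the kernels in (1.4). By density and (A.1), $I_n(f)=T(f)\in\mathscr A$ for every $f\in L^2(\mathbb R_+^n)$.

Now (a) follows from $\varphi(T(g)^*T(f))=\langle f,g\rangle_{\mathscr F}$. The norm bound in (b) is (A.1). The formula for the adjoint is clear in (1.4) and extends by conjugate linearity and continuity. Finally, both sides of (c) send $\Omega$ to $\sum_pf\overset{p}{\frown}g$. Their difference $D\in\mathscr A$ therefore satisfies $\varphi(D^*D)=\|D\Omega\|^2=0$, and $D=0$ by faithfulness. $\square$
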